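\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhk}{D_{hk}}
\newcommand{\dss}{D_{ss}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{Global Asymptotics and Sharp Convergence Rates\\ for Traveling Waves of the Slow Erosion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of entropy solutions to an integro-differential equation for the slow erosion of granular matter. Without any monotonicity or smallness assumption, every solution converges, up to translations, to a traveling wave. The drop of this wave can exceed the total drop $D$ of the initial data. Guerra and Shen conjectured that the wave with drop $D>0$ attracts all BV data with total drop $D$. We prove that this is true if and only if $D\ge \dss$, the threshold from which the wave is a single shock. For profiles that are nowhere flatter than the critical slope, we prove convergence for every $D$, with an explicit rate. For compactly supported data of this kind the rate is $1/t$. If $D<\dss$ this rate is optimal, and the front lags behind the wave by an explicit multiple of $\log t$.
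\end{abstract}

\textbf{keywords:} traveling waves, global stability, convergence rate, slow erosion, nonlocal conservation law.

\section{Introduction}

We study the behavior as $t\to+\infty$ of solutions to
\begin{equation}\label{eq:u}
u_t-\Big(\exp\int_x^\infty f(u_x(t,y))\,dy\Big)_x=0 .
\end{equation}
The unknown $u$, increasing in $x$, is the height of a granular bed over which a thin layer of grains rolls downhill, and $t$ measures the mass that has been poured. The concave function $f$ is the erosion rate. It vanishes at the critical slope $u_x=1$.

Amadori and Shen \cite{AS1} obtained \eqref{eq:u} as a limit of the Hadeler--Kuttler model \cite{HK}. Well-posedness for erosion functions that keep the slope bounded is proved in \cite{AS2,AS3}; see also \cite{CJ}. When $f$ grows linearly, $u$ can develop jumps. Global solutions with jumps were constructed by Shen and Zhang \cite{SZ}, and semigroups of solutions by Colombo, Guerra and Shen \cite{CGS} and by Bressan and Shen \cite{BS}. The last two papers take $u$ as the space variable and $z=1/u_x$ as the unknown. The equation becomes
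\begin{equation}\label{eq:z}
z_t-\big(g(z)\,G\big)_u=\mu,\qquad G(t,u)\doteq\exp\int_u^\infty g(z(t,v))\,dv,\qquad z\ge 0,
\end{equation}
where $g(z)=zf(1/z)$ and $\mu$ enforces the constraint. A jump of the profile, or shock, is now an interval on which $z=0$. Throughout the paper we assume
\begin{equation}\label{eq:g}
g\in C^2([0,\infty)),\qquad g(1)=0,\qquad g(0)\ge0,\qquad g''<0,
\end{equation}
and we consider initial data with
\begin{equation}\label{eq:data}
z_0\ge0,\qquad z_0-1\in L^1(\R)\cap L^\infty(\R).
\end{equation}
The drop function and the total drop are
\begin{equation}\label{eq:q}
q(t,u)\doteq\int_u^\infty (z(t,v)-1)\,dv,\qquad D\doteq\int_\R(1-z_0)\,du .
\end{equation}
Thus $q$ is the height of the profile above its asymptote at $+\infty$. We have $q_u=1-z$, $q(t,+\infty)=0$ and $q(t,-\infty)=-D$. We write $q_0=q(0,\cdot)$.

Guerra and Shen \cite{GS} constructed a traveling wave $\cZ_D$ for each $D>0$. It is a single shock exactly when $D$ is at least an explicit threshold $\dss$. They proved that $\cZ_D$ attracts the data that equal $1$ on a left half line and are nondecreasing on its complement \cite[Theorem 4.1]{GS}. Their convergence takes place with $q$ as independent variable, and relies on a structural hypothesis on the solution \cite[Assumption 4.1]{GS}. They conjectured that the result extends to all BV data with $D>0$ \cite[Remark 6.2]{GS}. We know of no later stability result for these waves.

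Here we treat all data \eqref{eq:data}, and obtain the following results.
\begin{itemize}
\item Every entropy solution converges, after translation, to a wave $\cZ_A$ with $A=D+M$, where $M=\lim_{t\to\infty}\sup_u q(t,u)\ge0$. The excess $M$ is balanced by the part $(z-1)^+$ of the solution, whose amplitude is $O(1/t)$ (Theorem \ref{thm:main}).
\item If $D\ge\dss$, then $A=D$ for all data, and the conjecture holds. If $0<D<\dss$, it fails, even for arbitrarily small smooth perturbations of $\cZ_D$. It holds for every $D$ when $q_0\le0$, and in particular when $z_0\le1$ (Corollary \ref{cor:conj}).
\item If $z_0\le 1$, the convergence time is bounded explicitly in terms of the tails of $z_0$. If moreover $z_0-1$ has compact support, the error is $O(1/t)$. For $D<\dss$ this is optimal and the front has a logarithmic delay. For $D>\dss$ the wave is reached in finite time (Theorem \ref{thm:rate}).
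\end{itemize}

From \cite{GS} we take the waves, and the plan of trapping the solution between shifts $\phi(q-\lambda)$ of their smooth part. We do not follow characteristics or fronts. Instead we use $\phi(q-\lambda)$ as a variable level in Kru\v{z}kov's inequalities \cite{Kr}, in the spirit of adapted entropies \cite{AP}. This gives transport inequalities for $(z-\phi(q-\lambda))^\pm$, and we show that these functions vanish after a finite time on suitable ranges of $q$. An area functional removes the decreasing and flat parts of $q$ that lie behind the top of the wave. The quantity $z-\phi(q)$ is the analogue of the shape defect function of An, Henderson and Ryzhik \cite{AHR1}, which goes back to the phase plane method of Fife and McLeod \cite{FM}. For reaction-diffusion fronts, the logarithmic delay is due to Bramson \cite{Br}, and its link with the convergence rate is studied in \cite{AHR2}.

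Section 2 recalls the waves, defines entropy solutions and derives the transport inequalities. Section 3 proves existence for BV data. Section 4 contains the global convergence theorem, and Section 5 the rates. Section 6 collects some final remarks.

\section{Basic analysis}

\subsection{The traveling wave profiles}

Define
\[
h(z)\doteq\frac{g(z)}{1-z}=-\int_0^1g'(1+s(z-1))\,ds,\qquad h_0\doteq h(0)=g(0),\qquad \sigma\doteq h(1)=-g'(1).
\]
By \eqref{eq:g}, $h\in C^1$ and $h'>0$. Hence $\sigma>h_0\ge0$, and
\begin{equation}\label{eq:gb}
g(z)\le\sigma(1-z)\quad(z\ge0),\qquad g(z)\ge h_0(1-z)\quad(0\le z\le1).
\end{equation}
Following \cite{GS}, define $\psi$, $\dhk$ and $\dss$ by
\[
\psi(s)\doteq\frac{e^{h_0s}-1}{s},\qquad \dhk\doteq\frac1{h_0}-\frac1\sigma,\qquad \psi(\dss)=\sigma,
\]
with $\dhk=\dss=+\infty$ if $h_0=0$. Let $\phi:\R\to[0,1]$ be equal to $0$ for $s\le-\dhk$, equal to $1$ for $s\ge0$, and given in between by
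\[
h(\phi(s))=\frac{1}{1/\sigma-s},\qquad\text{so that}\qquad \phi'=\frac{h^2(\phi)}{h'(\phi)} .
\]
The function $\phi$ is Lipschitz, and $c|s|\le1-\phi(s)\le C|s|$ on bounded subsets of $(-\infty,0]$. If $h_0>0$ we also use
\begin{equation}\label{eq:P}
P(s)\doteq s+\frac1{\psi(s)}=\frac s2+\frac s2\coth\frac{h_0s}{2},\qquad P(0)=\frac1{h_0},\qquad P'(s)\ge\frac12\quad(s\ge0).
\end{equation}

The wave with drop $A>0$ contains a shock of size $\Delta=\Delta(A)$, where
\[
\Delta=0\ \text{ if }A\le\dhk,\qquad P(\Delta)=A+\frac1\sigma\ \text{ if }\dhk<A<\dss,\qquad \Delta=A\ \text{ if }A\ge\dss .
\]
When $h_0>0$ it follows that
\begin{equation}\label{eq:PD}
P(\Delta)\ge A+\frac1\sigma\quad\text{if }A<\dss,\qquad P(\Delta)\le A+\frac1\sigma\quad\text{if }A>\dhk .
\end{equation}
As a function of the drop, the wave of \cite[Theorem 3.1]{GS} is
\[
Z_A(s)\doteq\begin{cases}0,&-A<s<-A+\Delta,\\ \phi(s),&-A+\Delta<s<0.\end{cases}
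\]
To return to the variable $u$, let $Q_A$ be the inverse of the map $\ell\mapsto\int_{-A}^\ell ds/(1-Z_A(s))$, $\ell\in(-A,0)$. Extend it by $-A$ for $u\le0$ and, if $A\ge\dss$, by $0$ for $u\ge A$. The wave profile is
\[
\cZ_A(u)\doteq1-Q_A'(u).
\]
It satisfies $0\le\cZ_A\le1$ and $\int(1-\cZ_A)\,du=A$. We set $\cZ_0\equiv1$.

\subsection{Entropy solutions and wave speeds}

For $k\ge0$ let
\[
b_k\doteq-G\,\frac{g(z)-g(k)}{z-k},
\]
with the value $-Gg'(k)$ where $z=k$.

\begin{definition}\label{def}
Let $z\ge0$ be bounded on each strip $[0,T]\times\R$, with $z-1\in C([0,\infty);L^1)$ and with $q$ locally Lipschitz. We call $z$ a \emph{weak solution} if there is $\Theta\in L^1_{loc}$ such that
\begin{equation}\label{eq:weak}
q_t=H_u,\qquad H\doteq G+\Theta,\qquad \Theta\ge0,\qquad z\,\Theta=0 .
\end{equation}
We call it an \emph{entropy solution} if moreover, for every constant $k\ge0$, in the sense of distributions,
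\begin{equation}\label{eq:ent}
\partial_t(z-k)^++\partial_u\big[b_k(z-k)^+\big]\le\one_{\{z>k\}}\,g(k)\,G_u .
\end{equation}
\end{definition}

Condition \eqref{eq:weak} is \eqref{eq:z} with $\mu=-\Theta_{uu}$. A \emph{shock} at time $t$ is a maximal open interval $(u^-,u^+)$ on which $z(t,\cdot)=0$ a.e. Its length is at most $\|z(t,\cdot)-1\|_{L^1}$.

\begin{lemma}\label{lm:V}
Let $z$ be a weak solution. For a.e.\ $t$, the function $H(t,\cdot)$ is locally Lipschitz, equal to $G$ outside the shocks, and affine on each shock. Almost everywhere,
\begin{equation}\label{eq:V}
q_t+Vq_u=0,\qquad V\doteq\begin{cases}h(z)\,G&\text{outside the shocks},\\ \psi(u^+-u^-)\,G(t,u^+)&\text{on a shock }(u^-,u^+).\end{cases}
\end{equation}
At a point $u$ of a shock,
\begin{equation}\label{eq:Vb}
V\le\psi(u-u^-)\,G(t,u)=\frac{1-e^{-h_0(u-u^-)}}{u-u^-}\,G(t,u^-).
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $t>0$, $H(t,\cdot)$ is locally Lipschitz with derivative $q_t$, and $q$ is differentiable at $(t,u)$ for a.e.\ $u$. The continuous function $\Theta(t,\cdot)$ can be positive only inside shocks. Outside the shocks we therefore have $\Theta=0$ and, a.e., $q_t=G_u=-g(z)G$.

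Let $u_1<u_2$ be points of differentiability in the same shock. The nonnegative function $s\mapsto\int_{u_1}^{u_2}z(s,v)\,dv$ vanishes at $s=t$, so its derivative vanishes there. Thus $q_t(t,u_1)=q_t(t,u_2)$, and $H$ is affine on the shock. Since $H=G$ at both ends, $-H_u$ is the mean of $-G_u=h_0G$ over the shock. This gives \eqref{eq:V}. Since $h_0G$ is nonincreasing there, this mean is at most the mean over $(u^-,u)$, which gives \eqref{eq:Vb}.
\end{proof}

\begin{remark}
For piecewise Lipschitz $z$, the continuity of $q$ and \eqref{eq:V} give the front speeds of \cite[Section 2.2]{GS}. For instance, $\dot u^+=G\,[\psi(u^+-u^-)-g(z^+)]/z^+$, where $z^+$ is the state to the right of the shock. Since $b_k$ increases with $k$, condition \eqref{eq:ent} reduces to two requirements. Jumps of $z$ away from shocks must be downward, and $g(z^+)-z^+g'(z^+)\le\psi(u^+-u^-)$. These are the Lax conditions of \cite{GS}. So the solutions considered there are entropy solutions in our sense.
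\end{remark}

\subsection{Technical lemmas}

For a velocity field $b$ we write $\T_b\varphi\doteq\varphi_t+b\varphi_u$. The following elementary lemma is our main tool.

\begin{lemma}\label{lm:supp}
Let $w\ge0$ be bounded and belong to $C([t_0,t_1];L^1_{loc})$, and let $\varphi\ge0$ be locally Lipschitz. Assume that $|b|\le B$ and $w_t+(bw)_u\le Kw$ in a neighborhood of the support of $\varphi$, and that $\T_b\varphi\le0$ a.e.\ on $\{\varphi w>0\}$.

If $\varphi w=0$ on $[u_1,u_2]$ at time $t_0$, then $\varphi w=0$ on $[u_1+B(t-t_0),u_2-B(t-t_0)]$ at each time $t\in[t_0,t_1]$. In particular, if $\varphi w$ vanishes on $\R$ at time $t_0$, it does so at all later times.
\end{lemma}

\begin{proof}
The gradient of $\varphi$ vanishes a.e.\ on $\{\varphi=0\}$. Hence $v=e^{-Kt}\varphi w\ge0$ satisfies $v_t+(bv)_u\le0$. Integrate this inequality over the trapezoid.
\end{proof}

In the rest of this section $z$ is an entropy solution. The positive constants $c,C$ depend only on $g$, $\|z_0\|_{L^\infty}$ and $\|z_0-1\|_{L^1}$.

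\begin{lemma}\label{lm:k}
For every locally Lipschitz function $k(t,u)\ge0$,
\begin{equation}\label{eq:entk}
\partial_t(z-k)^++\partial_u\big[b_k(z-k)^+\big]\le\one_{\{z>k\}}\,S,\qquad S\doteq(g(k)G)_u-k_t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_n$ be a mollifier supported in $(0,1/n)$, and let $\varphi\ge0$ be a test function. Write \eqref{eq:ent} for the constant $y$, test it with $\varphi\,\rho_n(y-k(t,u))$, and integrate over $y>0$. In the terms containing $\rho_n'$, integrate by parts in $y$, using
\[
\partial_y(z-y)^+=-\one_{\{z>y\}},\qquad \partial_y\big[b_y(z-y)^+\big]=\one_{\{z>y\}}\,g'(y)\,G .
\]
Since $\int\one_{\{z>y\}}\rho_n(y-k)\,dy\to\one_{\{z>k\}}$ pointwise, dominated convergence gives \eqref{eq:entk}.
\end{proof}

\begin{lemma}\label{lm:ap}
The total drop is constant, and $\|z(t,\cdot)-1\|_{L^1}$ is nonincreasing. Moreover,
\[
z\le\max\{1,\|z_0\|_{L^\infty}\},\qquad c\le G\le C,\qquad 0\le V\le C,\qquad z\le1+C/t .
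\]
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $|q_t|$ is bounded on each strip by a multiple of $|z-1|$. So $q(t,\cdot)-q_0\in L^1$, and $q(t,-\infty)=-D$. For $k\ge1$ the right side of \eqref{eq:ent} is $-\one_{\{z>k\}}g(k)g(z)G\le0$, so $\int(z-k)^+du$ is nonincreasing. This gives the first bound on $z$. It also gives the monotonicity of $\|z-1\|_{L^1}=D+2\int(z-1)^+du$. The bounds on $G$ and $V$ follow.

Finally, let $k(t)>1$ solve $k'=-\sigma^2(\inf G)(k-1)^2$ with $k(0)\ge\|z_0\|_{L^\infty}$. By \eqref{eq:gb}, $S\le0$ on $\{z>k\}$. Hence $z\le k(t)\le1+C/t$.
\end{proof}

\begin{lemma}\label{lm:level}
For every point $(\bar t,\bar u)$ there is a Lipschitz curve $\beta:[0,\bar t]\to\R$, with $\beta(\bar t)=\bar u$, along which $q$ is constant. In particular, the range of $q(t,\cdot)$ is nonincreasing in $t$.
\end{lemma}

\begin{proof}
We have $(q_u)_t+(Vq_u)_u=0$, and $b_1=V$ on $\{z>1\}$. Hence $w=|q_u|=q_u+2(z-1)^+$ satisfies $w_t+(Vw)_u\le0$.

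Let $B=\sup V$, $s<\bar t$ and $\ell=q(\bar t,\bar u)$. We claim that $q(s,\cdot)$ takes the value $\ell$ on $I=\{|u-\bar u|\le B(\bar t-s)\}$. If not, choose a Lipschitz function $\omega\ge0$ with $\omega(\ell)>0$ that vanishes on $q(s,I)$. Lemma \ref{lm:supp} with $\varphi=\omega(q)$ shows that $\omega(q)q_u=0$ in the triangle with base $I$ and vertex $(\bar t,\bar u)$. By \eqref{eq:V}, also $\omega(q)q_t=0$. So $\int_\ell^q\omega$ is constant on the triangle. But it is zero at the vertex and nonzero on the base, which proves the claim.

Apply the claim repeatedly along finer and finer partitions of $[0,\bar t]$. The Arzel\`a--Ascoli theorem gives the curve.
\end{proof}

We call $\beta$ a \emph{level curve}. We next compare $z$ with the shifts of $\phi$.

\begin{lemma}\label{lm:defect}
Fix $\lambda\in\R$ and let $k\doteq\phi(q-\lambda)$.
\begin{enumerate}
\item[a)] The function $w=(z-k)^+$ satisfies $w_t+(b_kw)_u\le Cw$. Outside the shocks,
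\begin{equation}\label{eq:drift}
\T_{b_k}q=-G\,(1-z)(1-k)\,\frac{h(z)-h(k)}{z-k}.
\end{equation}
\item[b)] Let $\tilde b\doteq b_k$ outside the shocks and $\tilde b\doteq(V-g(k)H)/k$ on the shocks. On any open set where $\inf k>0$, the field $\tilde b$ is bounded, and $\tilde w=(k-z)^+$ satisfies $\tilde w_t+(\tilde b\tilde w)_u\le K\tilde w$ for some constant $K$. On the shocks,
\begin{equation}\label{eq:drift2}
\T_{\tilde b}\,q=\frac{1-k}{k}\,\big(V-h(k)H\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Identities \eqref{eq:drift} and \eqref{eq:drift2} follow from \eqref{eq:V} and $g(z)=(1-z)h(z)$. Outside the shocks, where $0<k<1$,
\[
S=G\Big[\frac{h^2(k)}{h'(k)}\big(g'(k)(1-z)+g(z)\big)-g(k)g(z)\Big].
\]
The bracket vanishes for $z=k$, because $g'(k)(1-k)+g(k)=(1-k)^2h'(k)$. Hence $|S|\le C|z-k|$. Almost everywhere on $\{k=1\}$ we have $S=0$, and a.e.\ on $\{k=0\}$ we have $S=-h_0g(z)G\le Cz$. Since $w=0$ on the shocks, a) follows from \eqref{eq:entk}.

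By \eqref{eq:weak}, $(k-z)_t+\big(b_k(k-z)-\Theta_u\big)_u=-S$. Adding \eqref{eq:entk} and subtracting $(g(k)\Theta)_u$ from both sides, we obtain
\[
\tilde w_t+\big(b_k\tilde w-\Theta_u-g(k)\Theta\big)_u\le-\one_{\{z\le k\}}S-(g(k)\Theta)_u .
\]
Outside the shocks, the flux is $b_k\tilde w$ and the right side is at most $C\tilde w$. On a shock, $\tilde w=k$ and $\Theta_u=h_0G-V$, so the flux is $V-g(k)H=\tilde b\tilde w$. There the right side is bounded, hence at most $Kk=K\tilde w$.
\end{proof}

\section{Existence of entropy solutions}

Our stability results apply to every entropy solution, so we do not need uniqueness. To keep the paper self-contained, we check that solutions in the sense of Definition \ref{def} exist. The idea of alternating an unconstrained step with a projection is taken from \cite{BS}. For the first step we use a monotone scheme \cite{CM}.

\begin{theorem}\label{thm:ex}
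For every $z_0\in BV$ satisfying \eqref{eq:data} there is an entropy solution with $z(0,\cdot)=z_0$.
\end{theorem}

\begin{proof}
\textbf{1. The scheme.} Let $\bar z=2+\|z_0\|_{L^\infty}$, $\bar G=\exp(\sigma\|z_0-1\|_{L^1})$ and $a=\bar G\max_{[0,\bar z]}|g'|$. Take a mesh size $\delta$ and a time step $\nu\delta$, and start from the cell averages of $z_0$. Suppose that at some step
\begin{equation}\label{eq:ind}
0\le z_j\le\bar z,\qquad \delta\sum_j|z_j-1|\le\|z_0-1\|_{L^1}.
\end{equation}
Set
\[
G_j=\exp\Big(\delta\sum_{i>j}g(z_i)\Big)\le\bar G,\quad F_j=-G_jg(z_j)+a(z_j-z_{j+1}),\quad \tilde z_j=z_j-\nu(F_j-F_{j-1}).
\]
We fix $\nu$, independently of $\delta$, so small that $3\nu a\le1$ and $|\tilde z_j-z_j|\le1$.

Take a sequence whose second differences are $\tilde z_j$, and let $\theta_j\ge0$ be its excess over its largest convex minorant. Since $\tilde z_j\to1$ as $j\to\pm\infty$, $\theta$ has finite support. The new values are
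\[
\hat z_j=\tilde z_j-(\theta_{j+1}-2\theta_j+\theta_{j-1})\ge0,\qquad\text{and}\qquad\hat z_j\theta_j=0 .
\]

\textbf{2. Entropy inequality.} With the $G_j$ frozen, the map $z\mapsto\tilde z$ is order preserving on $[0,\bar z]^{\mathbb Z}$. Also $\hat z_j\le\tilde z_j$ whenever $\hat z_j>0$. Comparing the images of $z$, $k$ and $\max\{z,k\}$, we get for $0\le k\le\bar z$
\begin{equation}\label{eq:dent}
(\hat z_j-k)^+\le(\tilde z_j-k)^+\le(z_j-k)^+-\nu(F^k_j-F^k_{j-1})+\nu\one_{\{\tilde z_j>k\}}\,g(k)(G_j-G_{j-1}),
\end{equation}
where $F^k_j=F_j(\max\{z,k\})-F_j(k)$. For $k=1$ the last term vanishes. For $k=\bar z$ it is nonpositive, because $\tilde z_j>\bar z$ forces $z_j>1$. Since $\sum_j(z_j-1)$ is conserved, $\hat z$ satisfies \eqref{eq:ind}.

\textbf{3. Total variation.} The projection $\tilde z\mapsto\hat z$ is an $\ell^1$ contraction. Indeed, for two inputs let $E=\{j:\hat z_j>\hat z'_j\text{ or }\theta_j<\theta'_j\}$. Both $\hat z-\hat z'$ and $\theta'-\theta$ are nonnegative on $E$ and nonpositive off $E$. So the second differences of $\theta'-\theta$ have a nonpositive sum over $E$, and $\sum(\hat z-\hat z')^+\le\sum(\tilde z-\tilde z')^+$. As the projection commutes with shifts, $\TV(\hat z)\le\TV(\tilde z)$.

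The frozen map $z\mapsto\tilde z$ is conservative and order preserving, hence also an $\ell^1$ contraction. Applying it to $z$ and to its shift gives
\[
\TV(\tilde z)\le\TV(z)+\nu\,\TV\big((G_j-G_{j-1})g(z_j)\big)\le\TV(z)+C\nu\delta\,(1+\TV(z)),
\]
since $G_j-G_{j-1}=G_j(1-e^{\delta g(z_j)})$. So the total variation is bounded on bounded time intervals.

\textbf{4. Convergence.} Let $e_j=\theta_{j+1}-\theta_j+\nu F_j$, so that $\hat z_j=z_j-(e_j-e_{j-1})$. Suppose that $\theta_m=\theta_n=0$ and $\theta>0$ in between. Then $\nu F_m\le e_m\le\dots\le e_{n-1}\le\nu F_{n-1}$. Hence $|e_j|\le\nu\sup_i|F_i|$ for all $j$.

The discrete drop $\delta\sum_{i>j}(z_i-1)$ changes by $\delta e_j$ in one step, so it is uniformly Lipschitz in time. The function $\Theta_j=\delta\theta_j/\nu$ is uniformly Lipschitz in space. Its support has measure at most $\|z_0-1\|_{L^1}$, so it is bounded.

All fluxes in the equation for $z-1$, and in \eqref{eq:dent} with $k=1$, are bounded in $L^1$. Testing with a cutoff of slope $1/R$ therefore gives
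\[
\int_{|u|>3R}|z-1|\,du\le\int_{|u|>R}|z_0-1|\,du+Ct/R .
\]
By these bounds and Helly's theorem, a subsequence of the approximations converges in $L^1(\R)$ as $\delta\to0$, uniformly on bounded time intervals, and the limit is continuous in time. We may assume that $\Theta$ converges weakly$^*$ in $L^\infty$. The limit satisfies \eqref{eq:weak}. By \eqref{eq:dent}, it satisfies \eqref{eq:ent} whenever $\{z=k\}$ is a null set. The other values of $k$ are obtained as limits from above.
\end{proof}

\section{Global stability of traveling waves}

Let $m(t)\doteq\sup_uq(t,u)$. By Lemma \ref{lm:level} this function is nonincreasing, and clearly $m(t)\ge\max\{0,-D\}$. We define
\[
M_0\doteq m(0),\qquad M\doteq\lim_{t\to\infty}m(t)\ge0,\qquad A\doteq D+M\ge0 .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:g}, and let $z$ be any entropy solution, with total drop $D\in\R$. There are shifts $\xi(t)$ such that, as $t\to\infty$,
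\begin{equation}\label{eq:main}
\big\|\min\{z(t,\cdot+\xi(t)),1\}-\cZ_A\big\|_{L^1}\to0,\qquad \|(z-1)^+\|_{L^\infty}\le\frac Ct,\qquad\|(z-1)^+\|_{L^1}\to M .
\end{equation}
Hence $z(t,\cdot+\xi(t))-\cZ_A\to0$ in $L^p(\R)$ for $1<p<\infty$, and in $L^1(\R)$ if and only if $M=0$. Moreover,
\begin{equation}\label{eq:M}
\sup_u\,\min\Big\{q_0(u),\ \dss+\inf_{v\le u}q_0(v)\Big\}\ \le\ M\ \le\ \min\big\{M_0,\ (\dss-D)^+\big\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:conj}
Let $D>0$.
\begin{enumerate}
\item[a)] If $D\ge\dss$, or if $q_0\le0$, then $\|z(t,\cdot+\xi(t))-\cZ_D\|_{L^1}\to0$.
\item[b)] If $q_0\ge-D$, or if $g(0)=0$, then $A=\max\big\{D,\ \min\{D+M_0,\dss\}\big\}$.
\item[c)] If $D<\dss$, there are arbitrarily small $C_c^\infty$ perturbations of $\cZ_D$, with total drop $D$, for which $A>D$.
\end{enumerate}
Thus $\cZ_D$ attracts all BV data with total drop $D$ if and only if $D\ge\dss$.
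\end{corollary}

\begin{proof}
Parts a) and b) follow from \eqref{eq:M} and $M\ge0$. For c), take any nonzero $\eta\in C_c^\infty$ with $\eta\ge0$ and $|\eta'|\le1/2$, and let $z_0=\cZ_D-\eta'(\cdot-R)$. Then $q_0=Q_D+\eta(\cdot-R)\ge-D$. For large $R$ we have $z_0\ge0$ and $M_0>0$. A solution exists by Theorem \ref{thm:ex}, and $A>D$ by b).
\end{proof}

\begin{example}
Let $g(z)=1-z^2$, so that $\dhk=1/2$ and $\dss\approx1.256$. Take $z_0=0$ on $(0,1)$, $z_0=2$ on $(1,7/4)$, and $z_0=1$ elsewhere. Then $D=1/4$, and $\cZ_D$ has no shock. But $M_0=3/4$, so the solution converges to $\cZ_1$, which does have a shock.
\end{example}

We prove Theorem \ref{thm:main} in the next five subsections.

\subsection{Structure of the solution for large times}

We first show that a decreasing part of $q$ cannot survive to the left of a point that is higher by a fixed amount.

\begin{lemma}\label{lm:descent}
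Let $\ell_0<\ell_1<\ell_2$, with $-D\notin[\ell_0,\ell_1]$ and $\ell_2\ne0$. There is a time $T$ with the following property. If $\bar t>T$ and $q(\bar t,\bar u)\ge\ell_2$, then $z(\bar t,\cdot)\le1$ a.e.\ on $\{u<\bar u:\ \ell_0<q(\bar t,u)<\ell_1\}$.
\end{lemma}

\begin{proof}
Let $J$ be a component of this set. Let $\beta$ be a level curve ending at the first point to the right of $J$ where $q(\bar t,\cdot)=\ell_2$. For $u<\beta(t)$ define
\[
\Psi(t,u)\doteq\int_u^{\beta(t)}(\ell_2-q(t,v))\,dv,\qquad\delta\doteq\ell_2-q(t,u).
\]
By \eqref{eq:gb}, $G(t,u)\le e^{\sigma\delta}G(t,\beta)$. Also $H\ge G$, with equality outside the shocks. Hence, a.e.\ outside the shocks,
\begin{equation}\label{eq:Psi}
\Psi_u=-\delta,\qquad\Psi_t=H(t,u)-H(t,\beta)\le G\,(1-e^{-\sigma\delta}).
\end{equation}
On $\{z>1\}$ we have $b_1=V\ge\sigma G$ and $\T_{b_1}q=0$. If also $q\le\ell_1$, then
\[
\T_{b_1}\Psi\le G\,(1-e^{-\sigma\delta}-\sigma\delta)\le-c_0,
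\]
where $c_0>0$ depends only on $\sigma$, $\inf G$ and $\ell_2-\ell_1$.

Choose $R$ such that $q_0\notin[\ell_0,\ell_1]$ for $u<-R$, and $q_0\ne\ell_2$ for $u>R$. Let $K=\int_{-R}^R|\ell_2-q_0|\,du$. Let $\omega\ge0$ be Lipschitz and positive exactly on $(\ell_0,\ell_1)$. The function
\[
\varphi=\one_{\{u<\beta(t)\}}\,\omega(q)\,(\Psi+c_0t-K)^+
\]
is locally Lipschitz, since $\omega(q)=0$ near $\beta$, and it vanishes at $t=0$. Lemma \ref{lm:supp}, with $w=(z-1)^+$ and $b=b_1$, gives $\varphi w=0$ at time $\bar t$. Since $\Psi(\bar t,\cdot)\ge0$ on $J$, the lemma holds with $T=K/c_0$.
\end{proof}

Define the running suprema and the depth of the deepest valley by
\[
q^*(t,u)\doteq\sup_{v\le u}q(t,v),\qquad q_*(t,u)\doteq\sup_{v\ge u}q(t,v),\qquad d(t)\doteq\sup_u\big(\min\{q^*,q_*\}-q\big).
\]

\begin{lemma}\label{lm:uni}
The following hold as $t\to\infty$.
\begin{enumerate}
\item[a)] $d(t)\to0$.
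\item[b)] For each $\eps>0$ and all large $t$, we have $q=q^*$ wherever $-D+\eps<q^*<M-\eps$.
\item[c)] $\int(1-z)^+du\to A$ and $\int(z-1)^+du\to M$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Given $\eps>0$, choose finitely many triples as in Lemma \ref{lm:descent}, so that every interval of length $\eps$ in the range of $q_0$ contains one of them. If $d(t)>\eps$, there are $u_1<u_2<u_3$ with $q(t,u_1),q(t,u_3)>q(t,u_2)+\eps$. Then, for one of the triples, $q$ descends through $(\ell_0,\ell_1)$ to the left of $u_3$, while $q(t,u_3)\ge\ell_2$. This is impossible for large $t$.

b) We may assume $2\eps<A$. Apply Lemma \ref{lm:descent} with $\ell_0=-D+\eps$, $\ell_1=M-\eps$ and any nonzero $\ell_2\in(\ell_1,M)$. If $\ell_0<q^*(t,u)<\ell_1$, then $q$ reaches $\ell_2$ to the right of $u$. So for large $t$ there is no descent at levels in $(\ell_0,\ell_1)$ to the left of $u$, and $q(t,u)=q^*(t,u)$.

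c) The difference of the two integrals is $D$, and their sum is $\TV(q(t,\cdot))\ge D+2M$. We need the matching upper bound. Given $\eps>0$, choose $-\infty=p_0<\dots<p_N=+\infty$ with
\[
\sum_i|q_0(p_i)-q_0(p_{i-1})|\ge\TV(q_0)-\eps .
\]
Let $u_1<\dots<u_n$ be points at which consecutive values of $q(t,\cdot)$ differ. Level curves through consecutive points cannot meet, so their starting points satisfy $v_1<\dots<v_n$. Consider
\[
\sum_j|q(t,u_{j+1})-q(t,u_j)|=\sum_j|q_0(v_{j+1})-q_0(v_j)| .
\]
In each interval $[p_{i-1},p_i)$, delete all the $v_j$ except the first and the last. By the triangle inequality, this lowers the sum by at most $\TV(q_0;[p_{i-1},p_i])-|q_0(p_i)-q_0(p_{i-1})|$. The total loss is at most $\eps$, and at most $2N$ points remain.

The function $\min\{q^*,q_*\}$ is unimodal, has total variation $D+2m(t)$, and lies between $q$ and $q+d(t)$. Therefore
\[
\TV(q(t,\cdot))\le D+2m(t)+2Nd(t)+\eps,
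\]
and c) follows from a).
\end{proof}

If $A=0$, Lemmas \ref{lm:ap} and \ref{lm:uni} already give \eqref{eq:main}. In the next three subsections we assume $A>0$, and we let $c,C$ depend also on $A$. Fix a small $\eps>0$, and a time $t_0$ such that for all $t\ge t_0$
\begin{equation}\label{eq:good}
m(t)\le M+\eps,\qquad d(t)\le\eps,\qquad q=q^*\ \text{ on }\ \cB(t)\doteq\{u:\ -D+\eps<q^*(t,u)<M-\eps\}.
\end{equation}
Each $\cB(t)$ is a bounded interval on which $z\le1$. We set
\[
L\doteq|\cB(t_0)|,\qquad \ell_*\doteq-D+\Delta(A).
\]
The constants will not depend on $\eps$, $t_0$ or $L$. For $-D<\ell<M$ let
\[
U(t,\ell)\doteq\min\{u:\ q(t,u)=\ell\},\qquad\zeta(t,\ell)\doteq z(t,U(t,\ell)).
\]
Since $q$ is Lipschitz, a bound on $z$ for a.e.\ $u$ gives the same bound on $\zeta$ for a.e.\ $\ell$.

\subsection{Upper envelopes}

\begin{lemma}\label{lm:up}
For $t\ge t_0+C(1+L)/\eps$ we have, a.e.\ on $\cB(t)$,
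\begin{equation}\label{eq:up}
z\le\phi(q-M+2\eps),\qquad\text{and}\qquad1-z\ge c\,(M-q)\ \text{ where }\ q\le M-2\eps .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell_0=-D+\eps$ and $\ell_1=M-\eps$. For $\ell_0<\lambda\le\ell_1-\eps/2$, let $k=\phi(q-\lambda)$ and $w=(z-k)^+$. At points of $\cB(t)$ where $w>0$, we have $q<\lambda$, and $\T_{b_k}q\le0$ by \eqref{eq:drift}.

Call $\omega\ge0$ a cutoff if it is Lipschitz, supported in $[\ell_0,\ell_1]$, and nondecreasing on $(-\infty,\lambda]$. For any cutoff, $\T_{b_k}\omega(q^*)\le0$ a.e.\ on $\{w>0\}$.

\textbf{Stage 1: removal of flat parts.} Let $\rho=\ell_1-\lambda$, $\delta=\ell_1-q$ and $\Psi=\int_u^\infty(\ell_1-q^*)^+dv$. On $\cB(t)$, this function satisfies \eqref{eq:Psi}, with $\beta=U(t,\ell_1)$.

Let $0<\theta<1$, and consider the points of $\cB(t)$ where $w>0$ and $q>\lambda-\theta\rho$. There $\rho\le\delta\le2\rho$. By the concavity of $g$, also $b_k\ge-g'(k)G\ge(\sigma-C\theta\rho)G$. Fixing $\theta$ small enough, independently of $\lambda$, we get
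\[
\T_{b_k}\Psi\le G\,\big(1-e^{-\sigma\delta}-\sigma\delta+C\theta\rho\delta\big)\le-c\rho^2 .
\]
Let $\omega$ be a cutoff that is positive exactly on $(\max\{\ell_0,\lambda-\theta\rho\},\ell_1)$. The function
\[
\varphi=\omega(q^*)\,\big(\Psi+c\rho^2(t-t_0)-2\rho L\big)^+
\]
vanishes at time $t_0$. By Lemmas \ref{lm:supp} and \ref{lm:defect}, for $t\ge t_1\doteq t_0+CL/\eps$,
\begin{equation}\label{eq:st1}
z\le\phi(q-\lambda)\qquad\text{a.e.\ on }\ \cB(t)\cap\{q>\lambda-\theta\rho\}.
\end{equation}
For each level $q\in(\ell_0,\ell_1-\eps]$ there is a rational $\lambda$ with $\theta\rho/2<\lambda-q<\theta\rho$. For this choice, $\rho>(\ell_1-q)/2\ge\eps/2$. So \eqref{eq:st1} yields $1-z\ge c(\ell_1-q)$, which gives the second inequality in \eqref{eq:up}.

\textbf{Stage 2: propagation to lower levels.} Take $\lambda=M-2\eps$ and $s=\lambda-q$, and let $t\ge t_1$. At points of $\cB(t)$ where $w>0$, we have $s\ge\theta\eps$ by \eqref{eq:st1}. There, both $1-z$ and $1-k$ are at least $cs$, so $\T_{b_k}s\ge cs^2$ by \eqref{eq:drift}. With a cutoff $\omega$ that is positive on $(\ell_0,\ell_1)$, Lemma \ref{lm:supp} applies to
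\[
\varphi=\omega(q^*)\Big(c\,(t-t_1)+\frac1{\max\{s,\theta\eps\}}-\frac1{\theta\eps}\Big)^+ .
\]
This function vanishes at $t_1$, and it is positive on $\cB(t)$ once $t\ge t_1+1/(c\theta\eps)$. The first inequality in \eqref{eq:up} follows.
\end{proof}

\subsection{Lower envelopes}

\begin{lemma}\label{lm:low}
Assume $A<\dss$. For $t\ge t_0+C/\eps$,
\[
z\ge\phi(q-M-2\eps)\qquad\text{a.e.\ on }\ \{q>\ell_*+7\eps\}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=M+2\eps$, $k=\phi(q-\lambda)$, $r=1/\sigma+\lambda-q$ and $\ell_\eps=\ell_*+6\eps$. Note that $\lambda-q\ge\eps$ for $t\ge t_0$. If $h_0>0$, then \eqref{eq:P} and \eqref{eq:PD} give, for $q\ge\ell_*$,
\[
\frac1{\psi(q+D+\eps)}-r=P(q+D+\eps)-A-\frac1\sigma-3\eps\ge\frac{q-\ell_\eps+\eps}{2}.
\]
In particular $r<1/h_0$ for $q\ge\ell_\eps-\eps/2$. So $\inf k>0$ on this set, and
\begin{equation}\label{eq:gap}
h(k)=\frac1r\ge\psi(q+D+\eps)+c\,(q-\ell_\eps)\qquad\text{for }q\ge\ell_\eps .
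\end{equation}
Both conclusions also hold when $h_0=0$, since then $\phi>0$ and $\psi=0$.

Let $u$ be a point of a shock with $q(t,u)>\ell_\eps$. Then $\min\{q^*,q_*\}\ge-D$ at $u^-$, so $q(t,u^-)\ge-D-\eps$ by \eqref{eq:good}. Hence $u-u^-\le q+D+\eps$. From \eqref{eq:Vb}, \eqref{eq:drift2}, \eqref{eq:gap} and $H\ge G$ we obtain $\T_{\tilde b}\,q\le-c(\lambda-q)(q-\ell_\eps)$.

Outside the shocks, where $z<k$, \eqref{eq:drift} gives $\T_{\tilde b}\,q\le-c(1-k)^2\le-c(\lambda-q)^2$. In both cases,
\begin{equation}\label{eq:fall}
\T_{\tilde b}\,q\le-c\,\min\{\lambda-q,\ q-\ell_\eps\}^2\qquad\text{a.e.\ on }\ \{\tilde w>0,\ q>\ell_\eps,\ t\ge t_0\}.
\end{equation}
So Lemma \ref{lm:supp} applies to $\tilde w$, $\tilde b$ and the locally Lipschitz function
\[
\varphi=\one_{\{q>\ell_\eps\}}\Big(\frac1{\lambda-q}-\frac1{q-\ell_\eps}+c\,(t-t_0)-\frac1\eps\Big)^+ .
\]
This function vanishes at $t_0$. It is positive on $\{q>\ell_\eps+\eps\}$ for $t\ge t_0+2/(c\eps)$.
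\end{proof}

\subsection{Formation of the shock}

\begin{lemma}\label{lm:shock}
Assume $A>\dhk$. For $t\ge t_0+C(1+L)/\eps$,
\[
\zeta(t,\ell)=0\qquad\text{for a.e.\ }\ \ell\in(-D+2\eps,\ \ell_*-36\eps).
\]
\end{lemma}

\begin{proof}
Here $h_0>0$ and $\Delta=\Delta(A)>0$. We consider only times for which \eqref{eq:up} holds. Then $(t,u)\mapsto(t,q)$ is locally bi-Lipschitz where $u\in\cB(t)$ and $q<M-2\eps$. There, $U_t=V$ and $U_\ell=1/(1-\zeta)$ a.e. We write $G[\ell]$, $H[\ell]$, $V[\ell]$ for the values at $(t,U(t,\ell))$.

Let $\alpha=-D+2\eps$ and $\beta=\ell_*-\delta$, where $12\eps\le\delta\le\Delta/2$. Then $\beta-\alpha\ge\Delta/3$. Define
\[
Y_\beta(t)\doteq\int_\alpha^\beta(\ell-\alpha)\,\frac{\zeta}{1-\zeta}\,d\ell=\int_\alpha^\beta\big(U(t,\beta)-U(t,\ell)\big)\,d\ell-\frac{(\beta-\alpha)^2}{2}.
\]
For a.e.\ $\beta$ we have, for a.e.\ $t$,
\[
Y_\beta'=(\beta-\alpha)V[\beta]+H[\beta]-H[\alpha].
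\]
We choose all values of $\beta$ outside the exceptional null sets. By \eqref{eq:gb},
\[
H[\alpha]\ge G[\alpha]\ge e^{h_0(\ell-\alpha)}G[\ell]\qquad(\alpha\le\ell\le\beta).
\]
Suppose that $Y_\beta(t)>0$. There are two cases.

\textbf{Case 1: $U(t,\beta)$ is not in a shock.} Then
\[
Y_\beta'\le(\beta-\alpha)\,G[\beta]\,\big(h(\zeta(t,\beta))-\psi(\beta-\alpha)\big).
\]
By \eqref{eq:up}, $h(\zeta(t,\beta))\le\max\{h_0,1/r\}$, where $r=1/\sigma+M-2\eps-\beta$. We have $\psi(\beta-\alpha)\ge h_0+c$. By \eqref{eq:P} and \eqref{eq:PD},
\[
r-\frac1{\psi(\beta-\alpha)}=A+\frac1\sigma-4\eps-P(\Delta-\delta-2\eps)\ge\frac\delta2-3\eps\ge\frac\delta4 .
\]
Hence $Y_\beta'\le-c\delta$.

\textbf{Case 2: $U(t,\beta)$ is in a shock.} Let $\gamma$ be the value of $q$ at its lower end. Since $Y_\beta>0$, we have $\gamma>\alpha$. By Lemma \ref{lm:V}, $H[\beta]=G[\gamma]-(\beta-\gamma)V[\beta]$. Using \eqref{eq:Vb},
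\[
Y_\beta'\le(\gamma-\alpha)\,G[\gamma]\Big(\frac{1-e^{-h_0(\beta-\gamma)}}{\beta-\gamma}-\psi(\gamma-\alpha)\Big)\le-c\,(\gamma-\alpha).
\]
Indeed, the first term in parentheses is at most $h_0-c(\beta-\gamma)$, and the second is at least $h_0+c(\gamma-\alpha)$.

We start with some $\delta\in[\Delta/3,\Delta/2]$. By \eqref{eq:up}, $\zeta/(1-\zeta)\le C$ on $(\alpha,\beta)$. So $Y_\beta\le C$, and in Case 2 also $Y_\beta\le C(\gamma-\alpha)^2$. Thus $Y_\beta'\le-c\sqrt{Y_\beta}$, and $Y_\beta$ vanishes identically after a time $C$.

Now suppose that $Y_\beta$ vanishes from some time on, and that $\delta>36\eps$. Take $\delta'\in[\delta/3,\delta/2]$ and $\beta'=\ell_*-\delta'$. By \eqref{eq:up},
\[
Y_{\beta'}\le C\int_\beta^{\beta'}\frac{d\ell}{M-\ell}\le C .
\]
In Case 2 for $\beta'$ we must have $\gamma>\beta$. So $Y_{\beta'}'\le-c\delta'$ whenever $Y_{\beta'}>0$, and $Y_{\beta'}$ vanishes after a further time $C/\delta'$. We repeat this until $\delta\le36\eps$. The waiting times are dominated by a geometric series with sum $C/\eps$.
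\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\textbf{1. Convergence.} The claims on $(z-1)^+$ are contained in Lemmas \ref{lm:ap} and \ref{lm:uni}, as is the case $A=0$. Let $A>0$. For every small $\eps$, Lemma \ref{lm:uni} provides a time $t_0$ as in \eqref{eq:good}. By Lemmas \ref{lm:up}, \ref{lm:low} and \ref{lm:shock},
\[
\zeta(t,\cdot)\to Z_A(\cdot-M)\qquad\text{in }\ L^\infty_{loc}\big((-D,M)\setminus\{\ell_*\}\big).
\]
Moreover, by \eqref{eq:up}, on each compact subset of $(-D,M)$ the functions $U(t,\cdot)$ are eventually uniformly Lipschitz, with $U_\ell=1/(1-\zeta)$.

Let $\xi(t)=U(t,M-A/2)-Q_A^{-1}(-A/2)$. Then $U(t,\ell)-\xi(t)\to Q_A^{-1}(\ell-M)$ locally uniformly. On $J=\{-A<Q_A<0\}$ it follows that $q(t,\cdot+\xi(t))\to M+Q_A$ locally uniformly, and then that $z(t,\cdot+\xi(t))\to\cZ_A$ in $L^1_{loc}(J)$. By Lemma \ref{lm:uni},
\[
\lim_{t\to\infty}\int_\R(1-z)^+du=A=\int_J(1-\cZ_A)\,du .
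\]
So $(1-z(t,\cdot+\xi(t)))^+\to1-\cZ_A$ in $L^1(\R)$. This proves \eqref{eq:main}.

\textbf{2. The lower bound on $M$.} By \eqref{eq:V}, $\T_{\sigma G}\,q=(\sigma G-V)(1-z)$. Outside the shocks this equals $G(\sigma-h(z))(1-z)\ge0$. By \eqref{eq:Vb}, it is also nonnegative at the points of a shock where $u-u^-\le\dss$.

The field $\sigma G$ is continuous, and Lipschitz in $u$. Its flow $\Gamma(t,v)$ therefore defines a locally bi-Lipschitz change of variables. If $\dss=\infty$, we conclude that $q$ is nondecreasing along the flow, and $M=M_0$.

If $\dss<\infty$, fix $u_0$ and let $\underline q=\inf_{v\le u_0}q_0(v)$. We work in the region $u\le\Gamma(t,u_0)$. As long as $q\ge\underline q-\dss/2$ there, the function $\min\{q,\underline q+\dss/2\}$ is nondecreasing along the flow, so in fact $q\ge\underline q$. By continuity, $q\ge\underline q$ in this region for all times. Hence $\min\{q,\underline q+\dss\}$ is nondecreasing along the flow, and $m(t)\ge\min\{q_0(u_0),\underline q+\dss\}$.

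\textbf{3. The upper bound on $M$.} We know that $M\le M_0$, so we must exclude the case $M>0$, $A>\dss$. In that case $\psi(A)>\sigma$, and we can fix $0<\eta<\min\{M,A\}$ with $\psi(A)\eta>e^{\sigma\eta}-1$. Let $\ell=M-\eta$ and
\[
E(t)\doteq\int_\R(q-\ell)^+du .
\]
This is finite, because $\ell>\max\{0,-D\}$.

By Lemmas \ref{lm:shock} and \ref{lm:uni}, for large $t$ the point $U(t,\ell)$ lies in a shock $(u^-,u^+)$ with
\[
u^+-u^-\to A,\qquad q(t,u^+)\to M,\qquad\int_{u^+}^\infty(1-z)^+du\to0 .
\]
This shock contributes $-G(t,u^+)(\psi(A)\eta+o(1))$ to $E'=\int_{\{q>\ell\}}q_t\,du$. There is no contribution from its left.

To its right, let $n(u)=\int_{u^+}^u(z-1)^+dv$ and $\sigma_t=h(1+C/t)$. Then
\[
q_t\le\sigma_t\,G\,(z-1)^+\le G(t,u^+)\,\partial_ue^{\sigma_tn(u)} .
\]
At the last point where $q=\ell$ we have $n\le\eta+o(1)$. Since $\sigma_t\to\sigma$, it follows that
\[
E'(t)\le G(t,u^+)\,\big(e^{\sigma\eta}-1-\psi(A)\eta+o(1)\big).
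\]
For large $t$ the right side is below a negative constant. This contradicts $E\ge0$.
\end{proof}

\section{Rates of convergence}

In this section $0\le z_0\le1$ and $D>0$. Then $q(t,\cdot)$ is nondecreasing, $M=0$, and $\zeta(t,\cdot)$ is the function on $(-D,0)$ studied in \cite{GS}. No monotonicity of $z_0$ is assumed. Define
\[
L(\eps)\doteq\big|\{u:\ -D+\eps<q_0(u)<-\eps\}\big|,\qquad\Upsilon(t)\doteq\int_{1/t}^1\frac{ds}{1-\phi(-s)} .
\]
Since $\phi'(0-)=\sigma^2/h'(1)$ and $h'(1)=|g''(1)|/2$,
\[
\Upsilon(t)=(\kappa+o(1))\log t,\qquad\kappa\doteq\frac{|g''(1)|}{2\,g'(1)^2}.
\]
If $g\in C^3$, then $\Upsilon(t)=\kappa\log t+O(1)$.

\begin{theorem}\label{thm:rate}
Let $z$ be an entropy solution with $0\le z_0\le1$ and $D>0$. There is a constant $C$, depending only on $g$ and $D$, such that for all $\eps>0$
\begin{equation}\label{eq:rate}
\|\zeta(t,\cdot)-Z_D\|_{L^1(-D,0)}\le C\eps\qquad\text{for }\ t\ge C\,\frac{1+L(\eps)}{\eps}.
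\end{equation}
If moreover $z_0=1$ outside $[-R,R]$, then $\|\zeta(t,\cdot)-Z_D\|_{L^1}=O(1/t)$, and the following hold.
\begin{enumerate}
\item[a)] If $D<\dss$, then for each $\ell\in(-D,0)$
\begin{equation}\label{eq:delay}
U(t,\ell)=\sigma t-\Upsilon(t)+O(1)\qquad\text{as }t\to\infty,
\end{equation}
and $\ \limsup_{t\to\infty}t\,\|\zeta(t,\cdot)-Z_D\|_{L^1}>0$.
\item[b)] If $D>\dss$, then $z(t,\cdot)$ is a translate of $\cZ_D$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions \eqref{eq:good} hold with $t_0=0$, and then $L=L(\eps)$. Since $\phi$ is Lipschitz, Lemmas \ref{lm:up}, \ref{lm:low} and \ref{lm:shock} give \eqref{eq:rate} for small $\eps$. For the other values of $\eps$ it is trivial.

Now let $z_0=1$ outside $[-R,R]$. Then $L(\eps)\le2R$, which gives the rate $1/t$. Below, the constants may depend also on $R$ and on the chosen levels.

\textbf{1. Upper bound in \eqref{eq:delay}.} Let $D<\dss$. All shocks are shorter than $\dss$, so $q$ is nondecreasing along the flow $\Gamma$ of $\sigma G$. Hence $q=0$ and $G=1$ for $u\ge\Gamma(t,R)$, and so $\Gamma(t,R)=R+\sigma t$. Also $q=-D$ for $u\le-R$, because $q_t\le0$.

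By \eqref{eq:up}, $U(t,\ell)-U(t,\ell')$ stays bounded for any two levels. It is therefore enough to prove each half of \eqref{eq:delay} at one level. Fix $\ell\in(\ell_*,0)$. Lemma \ref{lm:low} with $\eps=C/t$ gives
\[
R+\sigma t-U(t,\ell)\ge\int_{U(t,\ell)}^{R+\sigma t}\frac{q_u\,du}{1-\phi(q-2\eps)}=\int_\ell^0\frac{ds}{1-\phi(s-2\eps)}=\Upsilon(t)+O(1).
\]

\textbf{2. Lower bound in \eqref{eq:delay}.} Fix a large time $\bar t$. Let $\eps=1/\bar t$, $\lambda=2\eps$ and $k=\phi(q-\lambda)$, as in the proof of Lemma \ref{lm:low}. On $\{q\ge\ell\}$ define
\[
\Phi(t,u)\doteq t-\int_u^\infty q\,dv-\Big(\frac1\sigma+\lambda\Big)u+\int_\ell^{q}\frac{ds}{g(\phi(s-\lambda))}.
\]
Since $1/g(k)=(1/\sigma+\lambda-q)/(1-k)$, we have
\[
\Phi_0\doteq\sup_{\{q_0\ge\ell\}}\Phi(0,\cdot)\le\frac{\Upsilon(\bar t)}{\sigma}+C,\qquad \Phi_u=\frac{k-z}{g(k)},\qquad\Phi_t=H-\frac{V(1-z)}{g(k)} .
\]
It follows that $\T_{\tilde b}\Phi=0$, both on the shocks and outside them.

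Let $\varphi=(q-\ell)^+(\Phi-\Phi_0)^+$. By \eqref{eq:fall} and Lemma \ref{lm:supp}, $z\ge k>0$ a.e.\ on $\{\varphi>0\}$. This set thus meets no shock, and on it
\[
\T_V\Phi=G\Big(1-\frac{h(z)}{h(k)}\Big)\le0 .
\]
A second application of Lemma \ref{lm:supp}, now with $w=q_u$ and $b=V$, gives $\varphi\,q_u=0$.

Fix $\ell'\in(\ell,0)$. The function $q(\bar t,\cdot)$ is not constant near $U(\bar t,\ell')$, so $\Phi\le\Phi_0$ at this point. The second and fourth terms of $\Phi$ are nonnegative. Hence
\[
\bar t-\Big(\frac1\sigma+\frac2{\bar t}\Big)U(\bar t,\ell')\le\frac{\Upsilon(\bar t)}{\sigma}+C .
\]
Since $U(\bar t,\ell')\le R+\sigma\bar t$, we obtain $U(\bar t,\ell')\ge\sigma\bar t-\Upsilon(\bar t)-C$.

\textbf{3. Optimality of the rate.} Integrating \eqref{eq:weak} in $u$ gives
\[
\frac d{dt}\int_{-D}^0U(t,s)\,ds=G(t,-\infty)-1=\exp\Big(\int_{-D}^0h(\zeta)\,ds\Big)-1 .
\]
The definitions of $\phi$ and $\Delta$ give $\exp\int_{-D}^0h(Z_D)\,ds=1+\sigma D$. So the right side differs from $\sigma D$ by at most $C\|\zeta-Z_D\|_{L^1}$. On the other hand, Step 1 gives
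\[
\int_{-D}^0U(t,s)\,ds\le\frac D2\,U\Big(t,-\frac D2\Big)+\frac D2\,(R+\sigma t)\le\sigma Dt-\frac D2\,\Upsilon(t)+C .
\]
Therefore $\int_0^t\|\zeta(\tau,\cdot)-Z_D\|_{L^1}\,d\tau\ge c\log t-C$. This completes the proof of a).

\textbf{4. The case $D>\dss$.} By Lemma \ref{lm:shock}, for large $t$ there is a shock of length $D-o(1)$. On this shock $u-q$ takes a constant value $x(t)$, and $x'(t)=V\to\psi(D)$. To its right, $u-q>x(t)$ and $V\le\sigma+o(1)$. To its left, $u-q<x(t)$ and $V\ge h_0e^{h_0D}-o(1)$.

Let $\rho=|u-q-x(t)|$. We have $\T_V(u-q)=V$ and $\sigma<\psi(D)<h_0e^{h_0D}$. Hence $\T_V\rho\le-c$ on $\{\rho>0\}$, from some time $t_1$ on. Since $V$ is bounded, $1-z(t_1,\cdot)$ has compact support. Let $K$ bound $\rho(t_1,\cdot)$ on this support. Apply Lemma \ref{lm:supp} with $w=1-z$, $b=V$ and
\[
\varphi=\rho\,\big(\rho+c(t-t_1)-K\big)^+ .
\]
It shows that $z=1$ outside the shock for $t\ge t_1+K/c$.
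\end{proof}

\begin{example}
For $g(z)=1-z^2$, compactly supported data with $z_0\le1$ and $0<D<\dss$ produce a front located at $2t-\frac14\log t+O(1)$.
\end{example}

\section{Concluding remarks}

The family of traveling waves attracts every entropy solution. The individual wave $\cZ_D$ attracts all data with total drop $D$ exactly when it is a single shock.

\begin{remark}
The threshold has a simple meaning. A smooth maximum of $q$ is a point of critical slope. It is not eroded, and it travels with speed $\sigma G$. By \eqref{eq:Vb}, only a shock longer than $\dss$ can overtake it. The proof of the lower bound on $m(t)$ uses nothing but Lemma \ref{lm:V}, so it is valid for all weak solutions. The failure of the conjecture for $D<\dss$ therefore does not depend on the choice of entropy condition.
\end{remark}

\begin{remark}
Two quantitative questions are not settled here. First, \eqref{eq:M} determines $M$ explicitly unless $D<\dss$, $M_0>0$, and $q_0$ both dips below $-D$ and has a rise larger than $\dss$. In that case a transient large shock may erode part of the maximum. Theorem \ref{thm:main} still gives convergence to $\cZ_{D+M}$, but only bounds for $M$. Second, the rates of Theorem \ref{thm:rate} are proved only for $z_0\le1$.
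\end{remark}

\begin{thebibliography}{99}

\bibitem{AS1} D. Amadori and W. Shen, \emph{The slow erosion limit in a model of granular flow}, Arch. Ration. Mech. Anal. 199 (2011), 1--31.

\bibitem{AS2} D. Amadori and W. Shen, \emph{Front tracking approximations for slow erosion}, Discrete Contin. Dyn. Syst. 32 (2012), 1481--1502.

\bibitem{AS3} D. Amadori and W. Shen, \emph{An integro-differential conservation law arising in a model of granular flow}, J. Hyperbolic Differ. Equ. 9 (2012), 105--131; arXiv:1101.2131.

\bibitem{AHR1} J. An, C. Henderson and L. Ryzhik, \emph{Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts}, arXiv:2208.02880.

\bibitem{AHR2} J. An, C. Henderson and L. Ryzhik, \emph{Front location determines convergence rate to traveling waves}, arXiv:2307.09523.

\bibitem{AP} E. Audusse and B. Perthame, \emph{Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies}, Proc. Roy. Soc. Edinburgh Sect. A 135 (2005), 253--265.

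\bibitem{Br} M. Bramson, \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. 44 (1983), no. 285.

\bibitem{BS} A. Bressan and W. Shen, \emph{A semigroup approach to an integro-differential equation modeling slow erosion}, J. Differential Equations 257 (2014), 2360--2403.

\bibitem{CJ} G. M. Coclite and E. Jannelli, \emph{Well-posedness for a slow erosion model}, J. Math. Anal. Appl. 456 (2017).

\bibitem{CGS} R. M. Colombo, G. Guerra and W. Shen, \emph{Lipschitz semigroup for an integro-differential equation for slow erosion}, Quart. Appl. Math. 70 (2012), 539--578.

\bibitem{CM} M. G. Crandall and A. Majda, \emph{Monotone difference approximations for scalar conservation laws}, Math. Comp. 34 (1980), 1--21.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{A phase plane discussion of convergence to travelling fronts for nonlinear diffusion}, Arch. Ration. Mech. Anal. 75 (1981), 281--314.

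\bibitem{GS} G. Guerra and W. Shen, \emph{Existence and stability of traveling waves for an integro-differential equation for slow erosion}, J. Differential Equations 256 (2014), 253--282. Statement numbers refer to arXiv:1303.4559.

\bibitem{HK} K. P. Hadeler and C. Kuttler, \emph{Dynamical models for granular matter}, Granular Matter 2 (1999), 9--18.

\bibitem{Kr} S. N. Kru\v{z}kov, \emph{First order quasilinear equations in several independent variables}, Math. USSR Sb. 10 (1970), 217--243.

\bibitem{SZ} W. Shen and T. Zhang, \emph{Erosion profile by a global model for granular flow}, Arch. Ration. Mech. Anal. 204 (2012), 837--879.

\end{thebibliography}

\end{document}
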